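\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\lr}{\boldsymbol\lambda_r}
\newcommand{\A}{\boldsymbol A}
\newcommand{\E}{\boldsymbol E}
\newcommand{\pw}[1]{\bm{#1}^{m}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\def\Xiint#1{\mathchoice
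 {\XXiint\displaystyle\textstyle{#1}}{\XXiint\textstyle\scriptstyle{#1}}%
 {\XXiint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXiint\scriptscriptstyle\scriptscriptstyle{#1}}\!\iint}
\def\XXiint#1#2#3{\setbox0=\hbox{$#1{#2#3}{\iint}$}
 \vcenter{\hbox{$#2#3$}}\kern-0.5\wd0}
\def\biint{\Xiint{-\!-}}

\begin{document}
\title[A short proof of higher integrability]{A short proof of higher
integrability for the sub-critical singular porous medium system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K67, 35K40, 42B25}

\begin{abstract}
We give a short proof of the theorem of B\"ogelein, Duzaar, Gianazza \& Liao on
the higher integrability of the gradient for porous medium-type systems in the
critical and sub-critical range. It needs neither local boundedness nor a
covering lemma for intrinsic cylinders, and it admits a larger class of
right-hand sides.
\end{abstract}

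\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be open and bounded, $\Omega_T:=\Omega\times(0,T]$, and
$\pw u:=|u|^{m-1}u$. We study the gradient of weak solutions
$u\colon\Omega_T\to\R^k$ to
\begin{equation}\label{pms}
  \partial_tu-\Div\A(x,t,u,D\pw u)=\Div F\quad\text{in }\Omega_T .
\end{equation}
The Carath\'eodory field $\A$ is subject to
\begin{equation}\label{growth}
\left\{
\begin{array}{c}
  \A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\\[4pt]
  |\A(x,t,u,\xi)|\le L|\xi|,\\[4pt]
  \displaystyle\sum_{j=1}^N\big(\A_j(x,t,u,\xi)\cdot\pw u\big)
  \big(\xi_j\cdot\pw u\big)\ge0,
\end{array}
\right.
\end{equation}
for a.e.~$(x,t)$ and all $(u,\xi)\in\R^k\times\R^{kN}$, with constants
$0<\nu\le L$.

Higher integrability of $D\pw u$ for $m\le\frac{N-2}{N+2}$ was established by
B\"ogelein, Duzaar, Gianazza \& Liao \cite[Theorem~1.1]{BDGL}. Our aim is a
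simpler proof of their theorem, which we obtain in the following form.

\begin{theorem}\label{thm:main}
Let $N\ge3$ and
\[
  0<m\le m_c:=\frac{N-2}{N+2},\qquad
  \lr:=N(m-1)+2r>0,\qquad
  p>p_o:=\frac{Nr+\lr}{2(r+Nm)} .
\]
There are $\eps_o\in(0,1]$ and $C\ge1$, depending only on $N,m,\nu,L,p,r$, with
the following property. If \eqref{growth} holds,
$F\in L^{2p}_\loc(\Omega_T,\R^{kN})$, and $u\in L^r_\loc(\Omega_T,\R^k)$ solves
\eqref{pms} in the sense of Definition~{\upshape\ref{def:sol}}, then
\[
  D\pw u\in L^{2+2\eps_o}_\loc(\Omega_T,\R^{kN}).
\]
Furthermore, write
$Q_R:=B_R(x_o)\times(t_o-R^{\frac{1+m}m},t_o+R^{\frac{1+m}m})$. If
$Q_{2R}\subseteq\Omega_T$ and $0<\eps\le\eps_o$, then
\begin{equation}\label{main}
  \biint_{Q_R}|D\pw u|^{2+2\eps}\dz
  \le C\,\mathcal U^{\eps d}\biint_{Q_{2R}}|D\pw u|^2\dz
  +C\bigg[\biint_{Q_{2R}}|F|^{2p}\dz\bigg]^{\frac{1+\eps}p},
\end{equation}
where $d:=2r/\lr$ and
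\[
  \mathcal U:=1+\bigg[\biint_{Q_{2R}}\frac{|u|^r}{R^{\frac rm}}\dz
  \bigg]^{\frac{1+m}r}
  +\bigg[\biint_{Q_{2R}}|F|^{2p}\dz\bigg]^{\frac1p}.
\]
\end{theorem}

\begin{remark}
In \cite{BDGL} it is assumed that $p>\frac{N+2}2$. Since $p_o<\frac{N+2}2$, that
result is contained in Theorem~\ref{thm:main}, with the same estimate. The wider
range includes unbounded solutions. Indeed, $p_o<\frac N2$ when $\lr<N^2m$. For
$p_o<p<\frac N2$ and small $\eta>0$, the theorem then applies to
$u=|x|^{-\eta}$, with $\A=\xi$ and $F=-Du^m$.
\end{remark}

\begin{remark}
The assumption $m\le m_c$ serves only to ensure $m<1$ and $r\ge1+m$. For
$m_c<m<1$ the proof works with $r=1+m$. In that case $p_o=1$ and
\eqref{growth}$_3$ is not used, so that for $N\ge3$ the qualitative result of
\cite{BDS} is recovered as well.
\end{remark}

The same argument gives the version on the standard cylinders
$C_R:=B_R(x_o)\times(t_o-R^2,t_o+R^2)$, which is also found in \cite{BDGL}.

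\begin{corollary}\label{cor}
If $C_{2R}\subseteq\Omega_T$, then \eqref{main} holds with $C_R,C_{2R}$ in place
of $Q_R,Q_{2R}$, and with $\mathcal U^{\eps d}$ replaced by
\[
  \frac1{R^{2\eps}}\Bigg[1+\bigg[\biint_{C_{2R}}|u|^r\dz\bigg]^{\frac{1+m}r}
  +R^2\bigg[\biint_{C_{2R}}|F|^{2p}\dz\bigg]^{\frac1p}\Bigg]^{\eps d}.
\]
\end{corollary}

\subsection{Novelty and significance}
Gehring's lemma \cite{Ge} was brought to parabolic systems by Giaquinta \&
Struwe \cite{GSt}. Kinnunen \& Lewis \cite{KL} reached systems of $p$-Laplace
type by letting the shape of the cylinders depend on the level of the gradient.
For the porous medium equation the shape has to follow the solution itself. This
was achieved by Gianazza \& Schwarzacher \cite{GS1,GS2} for non-negative
solutions, and in \cite{BDKS,BDS} for systems, always for $m>m_c$.

The remaining range was settled in \cite{BDGL}, with cylinders adapted to the
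means of $|u|^r$ and with sup-estimates, used in the manner of Saari \&
Schwarzacher \cite{SS}. Cylinders depending on an $L^r$-norm occur earlier in
Fugazzola's work on the sub-critical $p$-Laplacian \cite{Fu}. More recently,
boundedness and higher integrability were studied for sub-critical $p$-parabolic
systems in \cite{BDGL2} and for doubly nonlinear systems by Li \cite{Li}.

The proof in \cite{BDGL} has two long parts. In the first, a Moser iteration
shows that $u$ is bounded, and a De Giorgi iteration sharpens the bound. In the
second, a continuous family of sub-intrinsic cylinders is built around each
point. A Vitali-type lemma is proved for these cylinders, and a reverse H\"older
inequality is derived on them through several absorption arguments over
intermediate radii.

We replace the first part by a single use of Sobolev's inequality
(Lemma~\ref{lem:gain}). We replace the construction and the covering lemma by a
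rule for cutting a box into smaller ones (Proposition~\ref{prop:cut}). This rule
is the main new ingredient. All estimates that use the equation are then made on
one fixed box, and no iteration over radii occurs. The sup-estimates of
\cite{BDGL}, which are of independent interest, are neither used nor reproved.

\subsection{Main technical tools}
A box of width $\rho$ and duration $\tau$ is intrinsic for solutions of size
$\theta=(\tau/\rho^2)^{1/(1-m)}$, and the matching size of $D\pw u$ is
$\kappa=\theta^m/\rho$. We run a Calder\'on--Zygmund decomposition in which the
$L^r$-mean of $u$ is kept below $\theta$. A cut that is fine in space always
preserves this bound, because $\lr>0$, but it increases $\kappa$. A cut that is
fine in time lowers $\theta$ and does not increase $\kappa$. When $\kappa$ is
much larger than the actual gradient, $u$ is nearly constant on the box, and the
size of this constant decides which cut to make. The resulting stopping boxes
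are disjoint, and the strong maximal function bounds the measure of their union,
whatever their shapes.

Several ingredients are borrowed. The coupling with $L^r$-means, the exponent
$\sigma$ below, and the H\"older inequality that produces it are taken from
\cite{BDGL}. Lemma~\ref{lem:gain} is one step of Moser's scheme \cite{Mo}, with
a truncated testing function as in \cite{BDGL}. The alternative \eqref{A2} is a
form of the distinction between degenerate and non-degenerate regimes in
\cite{GS1,BDKS,BDS}. The time derivative is handled by the convexity argument of
Alt \& Luckhaus \cite{AL}, the weighted means go back to \cite{GSt}, and the
final integration over levels is Gehring's. Nested boxes of an essentially fixed
parabolic shape are used for Gehring-type lemmas in \cite{Kr,KM}. Strong or
iterated maximal functions appear in parabolic regularity theory in
\cite{KL2,ABES}.

\subsection{Structure of the paper}
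Sections~\ref{S:not} and~\ref{S:aux} fix the notation and record two classical
facts. Sections~\ref{S:en}--\ref{S:rh} contain the estimates on a single box.
The decomposition and the proof of the main results are in Section~\ref{S:hi}.

\section{Notation and definition}\label{S:not}

\subsection{Notation}
Constants $C$ depend at most on the data $N,m,\nu,L,p,r$. We abbreviate
\[
  v:=\pw u,\qquad G:=\A(x,t,u,Dv)+F,\qquad
  [f]_{s,E}:=\bigg[\biint_E|f|^s\dz\bigg]^{\frac1s}.
\]
The hypotheses give $r>\frac N2(1-m)\ge1+m$. We use the exponents
\[
  \alpha:=r-1-m,\qquad r_*:=r+\frac{\lr}N,\qquad
  \sigma:=\frac{2r}{r_*},\qquad \gamma:=\frac{2r}{r-1+m}.
\]
From $r<r_*=\alpha+2m+\frac{2r}N<2r$ we read off
\begin{equation}\label{exp}
  1<\sigma<2,\qquad \frac1\sigma=\frac1\gamma+\frac1N,\qquad
  \frac1{p_o}+\frac\alpha{r_*}=1,\qquad
  0\le\Big(1+\frac2N\Big)\frac\alpha{r_*}<1 .
\end{equation}

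Let $K_\rho(x_o):=x_o+(-\rho,\rho)^N$. A \emph{box} and its enlargements are
the sets
\[
  P=K_\rho(x_o)\times(t_o-\tau,t_o),\qquad
  jP:=K_{j\rho}(x_o)\times(t_o-j\tau,t_o),
\]
with arbitrary $\rho,\tau>0$. The \emph{unit box} is $K_1(0)\times(-1,0)$. A
\emph{cut-off function on $P$} is a function in $C^\infty(\overline P,[0,1])$
that vanishes near the bottom and the lateral boundary of $P$. We set
\[
  \theta(P):=\Big(\frac\tau{\rho^2}\Big)^{\frac1{1-m}},\qquad
  \kappa(P):=\frac{\theta(P)^m}\rho,\qquad
  H(P):=\max\big\{[Dv]_{\sigma,3P},\,[F]_{2p_o,3P}\big\}.
\]
Whenever $u$ is considered on a box $P$, it is understood that $3P$ lies in the
domain of $u$.

\subsection{Notion of weak solution}

\begin{definition}\label{def:sol}
Let $F\in L^2(\Omega_T,\R^{kN})$. A \emph{weak solution} to \eqref{pms} is a map
$u\in C^0((0,T);L^{1+m}(\Omega,\R^k))$ such that
$v\in L^2(0,T;W^{1,2}(\Omega,\R^k))$ and $\partial_tu=\Div G$ in the sense of
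distributions.
\end{definition}

By the continuity in time, a weak solution satisfies
\begin{equation}\label{slice}
  \int_\Omega\big(u(t_2)-u(t_1)\big)\cdot\psi\dx
  =-\int_{t_1}^{t_2}\!\!\int_\Omega G\cdot D\psi\dz
\end{equation}
for all $0<t_1<t_2<T$ and $\psi\in C_0^\infty(\Omega,\R^k)$. Mollification
extends this to all compactly supported $\psi\in W^{1,2}\cap L^{\frac{1+m}m}$.

\subsection{Scaling}\label{S:scal}
Given a box $P$, let $\theta=\theta(P)$, $\kappa=\kappa(P)$, and
\[
  \tilde u(x,t):=\theta^{-1}u(x_o+\rho x,t_o+\tau t),\qquad
  \tilde F(x,t):=\kappa^{-1}F(x_o+\rho x,t_o+\tau t).
\]
Since $\rho/\theta^m=\tau/(\theta\rho)=1/\kappa$, the map $\tilde u$ solves
\eqref{pms} with right-hand side $\tilde F$ and the field
$\kappa^{-1}\A(x_o+\rho x,t_o+\tau t,\theta u,\kappa\xi)$. This field obeys
\eqref{growth} with the same $\nu$ and $L$. The transformation turns $P$ into
the unit box. For every box $P'$, it divides $\theta(P')$ and $[u]_{r,P'}$ by
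$\theta$, and it divides $\kappa(P')$, $H(P')$ and $[Dv]_{2,P'}$ by $\kappa$.

\section{Auxiliary material}\label{S:aux}

For $a,b\in\R^k$ let
\[
  \Psi_a(b):=\tfrac1{1+m}\big(|b|^{1+m}-|a|^{1+m}\big)-\pw a\cdot(b-a).
\]
The following comparisons are well known.

\begin{lemma}\label{lem:alg}
Up to constants depending only on $m\in(0,1)$,
\[
  |b-a|\simeq(|a|+|b|)^{1-m}|\pw b-\pw a|,\qquad
  \Psi_a(b)\simeq(|a|+|b|)^{1-m}|\pw b-\pw a|^2 .
\]
\end{lemma}

\begin{proof}
Let $a\ne b$ and $\mu:=(|a|+|b|)^{m-1}$. The gradient of $\Psi_a$ at $y$ is
$\pw y-\pw a$. On the segment from $a$ to $b$, its Hessian is bounded below by
$m|y|^{m-1}\ge m\mu$. Therefore
\[
  \tfrac m2\mu|b-a|^2\le\Psi_a(b)\le|\pw b-\pw a||b-a| .
\]
It remains to see that $|\pw b-\pw a|\le4\mu|b-a|$. By symmetry we may take
$|a|\le|b|$, and then
\[
  |\pw b-\pw a|\le|b|^{m-1}|b-a|+\big(|a|^m-|b|^{m-1}|a|\big)
  \le2|b|^{m-1}|b-a|\le4\mu|b-a|.\qedhere
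\]
\end{proof}

Let $\mathcal Mf(z)$ be the supremum of $[f]_{1,P}$ over all boxes $P\ni z$.
Besides textbook facts on Sobolev spaces, we only quote the theorem of Jessen,
Marcinkiewicz \& Zygmund \cite{JMZ}. In the form below it follows by applying the
Hardy--Littlewood theorem first in $x$ and then in $t$.

\begin{lemma}\label{lem:JMZ}
Let $1<s<\infty$ and $f\in L^s(\R^{N+1})$. Then
$\|\mathcal Mf\|_{L^s}\le C(N,s)\|f\|_{L^s}$. Moreover, for a.e.~$z$ we have
$[f]_{1,P}\to|f(z)|$ as the diameter of the box $P\ni z$ tends to zero.
\end{lemma}

\section{Energy bounds}\label{S:en}

From now on, $u$ and $F$ are as in Theorem~\ref{thm:main}. One computation gives
both energy inequalities that we need.

\begin{lemma}\label{lem:energy}
Consider either of the choices
\begin{enumerate}
\item[(i)] $a\in\R^k$, $\omega:=1$, and $\Psi:=\Psi_a$;
\item[(ii)] $a:=0$, $\omega:=\min\{|u|,\ell\}^\alpha$, and
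$\Psi(y):=\int_0^{|y|}\min\{s,\ell\}^\alpha s^m\,\mathrm ds$, where $\ell>0$.
\end{enumerate}
For every cut-off function $\zeta$ on a box $K\times I\subseteq\Omega_T$ we have
\begin{align*}
  \sup_{t\in I}\int_{K\times\{t\}}&\zeta^2\Psi(u)\dx
  +\iint_{K\times I}\zeta^2\omega|Dv|^2\dz\\
  &\le C\iint_{K\times I}\Big[\Psi(u)|\partial_t\zeta^2|
  +\omega|v-\pw a|^2|\nabla\zeta|^2+\zeta^2\omega|F|^2\Big]\dz,
\end{align*}
with $C$ independent of $a$ and $\ell$.
\end{lemma}

\begin{proof}
In both cases $\Psi$ is non-negative, convex, of class $C^1$, and grows at most
like $|y|^{1+m}$. Moreover, $V:=\Psi'(u)=\omega(v-\pw a)$ is a Lipschitz function
of $v$. For small $h>0$ and a.e.~$t$, we may therefore use
$\psi=(\zeta^2V)(t)$ in \eqref{slice} between the times $t-h$ and $t$. By
convexity,
\[
  \int_K\zeta^2(t)\,\frac{\Psi(u(t))-\Psi(u(t-h))}h\dx
  \le-\int_K\bigg[\frac1h\int_{t-h}^tG\,\mathrm ds\bigg]\cdot D(\zeta^2V)(t)\dx.
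\]
We fix $t_*\in I$, integrate over $I_*:=I\cap\{t<t_*\}$, move the difference
quotient onto $\zeta^2$, and let $h\downarrow0$. Since $t\mapsto\Psi(u(t))$ is
continuous in $L^1$ and $G\in L^2$, we get
\begin{equation}\label{chain}
  \int_{K\times\{t_*\}}\zeta^2\Psi(u)\dx
  +\iint_{K\times I_*}G\cdot D(\zeta^2V)\dz
  \le\iint_{K\times I_*}\Psi(u)\,\partial_t\zeta^2\dz .
\end{equation}
In case (i) we have $DV=Dv$, and in case (ii)
\[
  D_jV=\omega\Big[D_jv+\frac\alpha m\,\mathbf 1_{\{0<|u|<\ell\}}
  \frac{(D_jv\cdot v)\,v}{|v|^2}\Big].
\]
Hence $|DV|\le C\omega|Dv|$, and $\A\cdot DV\ge\nu\omega|Dv|^2$ by
\eqref{growth}$_1$ and \eqref{growth}$_3$. With \eqref{growth}$_2$ and Young's
inequality, this gives
\[
  G\cdot D(\zeta^2V)\ge\tfrac\nu2\zeta^2\omega|Dv|^2
  -C\omega\big[|v-\pw a|^2|\nabla\zeta|^2+\zeta^2|F|^2\big].
\]
We insert this in \eqref{chain} and take the supremum over $t_*$.
\end{proof}

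As a first consequence, on any box $P$,
\begin{equation}\label{cacc}
  [u]_{r,3P}\le\theta(P)\quad\Longrightarrow\quad
  [Dv]_{2,P}\le C\big(\kappa(P)+[F]_{2,3P}\big).
\end{equation}
Indeed, scaling reduces this to the unit box. There it is case (i) with $a=0$,
because $\Psi_0(u)+|v|^2\le2(1+|u|^r)$.

Until the end of Section~\ref{S:rh} we work in the normalized situation
\begin{equation}\label{norm}
  P\text{ is the unit box},\qquad [u]_{r,3P}\le1,\qquad H:=H(P)\le1 .
\end{equation}
The next lemma is our substitute for the $L^\infty$-estimates.

\begin{lemma}\label{lem:gain}
If \eqref{norm} holds, then
\[
  \sup_{-2<t<0}\int_{K_2}|u(t)|^r\dx+\iint_{2P}|u|^{r_*}\dz\le C .
\]
\end{lemma}

\begin{proof}
Fix a cut-off function $\zeta$ on $3P$ with $\zeta=1$ on $2P$. Let
$w:=\min\{|u|,\ell\}$, $W:=w^{m+\frac\alpha2}$, and
\[
  \mathbf I:=\sup_{-3<t<0}\int_{K_3\times\{t\}}\zeta^2w^r\dx
  +\iint_{3P}|\nabla(\zeta W)|^2\dz,\qquad
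  \mathbf J:=\iint_{3P}\zeta^{2+\frac4N}w^{r_*}\dz .
\]
In case (ii) of Lemma~\ref{lem:energy} we have $\omega=w^\alpha$ and
\[
  w^r\le r\Psi(u)\le|u|^r,\qquad |\nabla W|^2\le C\omega|Dv|^2,\qquad
  W^2\le\omega|v|^2\le1+|u|^r .
\]
That lemma, H\"older's inequality, and the last two relations in \eqref{exp}
yield
\[
  \mathbf I\le C+C\iint_{3P}\zeta^2w^\alpha|F|^2\dz
  \le C+CH^2\mathbf J^{\frac\alpha{r_*}} .
\]
The integrand of $\mathbf J$ equals $(\zeta W)^2(\zeta^2w^r)^{\frac2N}$. Thus,
by the inequalities of H\"older and Sobolev on each time slice,
\[
  \mathbf J\le C\,\mathbf I^{1+\frac2N}
  \le C+C\,\mathbf J^{(1+\frac2N)\frac\alpha{r_*}} .
\]
Here $\mathbf J$ is finite, and the last exponent is less than $1$ by
\eqref{exp}. So $\mathbf J\le C$, and then $\mathbf I\le C$. Now let
$\ell\to\infty$.
\end{proof}

\section{Sobolev-Poincar\'e-type inequality}\label{S:sp}

If $H$ is small, then $u$ is close to a constant, in the following two senses.

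\begin{lemma}\label{lem:sp}
There is $\vartheta=\vartheta(N,m,r)>0$ such that, if \eqref{norm} holds, then
some $a\in\R^k$ with $|a|\le C$ satisfies
\begin{gather}
  [u-a]_{r,2P}\le CH^\vartheta,\label{sp1}\\
  |a|^{1-m}\int_{-2}^0\bigg[\int_{K_2}\Psi_a(u(t))\dx\bigg]^{\frac12}\dt\le CH .
  \label{sp2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_s$ denote the norm of $L^s(K_2)$, and let $t\in(-2,0)$. By
Lemma~\ref{lem:gain}, $\|u(t)\|_r\le C$. Lemma~\ref{lem:alg} and H\"older's
inequality with the exponents $\frac r{1-m}$ and $\frac\gamma2$ therefore give
\begin{equation}\label{hoelder}
  \|u(t)-b\|_1+\|\Psi_b(u(t))\|_1^{\frac12}\le C\|v(t)-\pw b\|_\gamma
  \qquad\text{whenever }|b|\le C .
\end{equation}
Fix $\eta\in C_0^\infty(K_2)$ with $\int\eta\dx=1$, and define $a$ and $b(t)$ by
\[
  a:=\int_{K_2}u(-1)\,\eta\dx,\qquad \pw b(t):=\frac1{|K_2|}\int_{K_2}v(t)\dx .
\]
Both are bounded by $C$. Put $\mathrm D(t):=\|Dv(t)\|_\sigma+H$, so that
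$\int_{-2}^0\mathrm D\dt\le CH$. In view of \eqref{exp}, the Sobolev-Poincar\'e
inequality and \eqref{hoelder} show that, for a.e.~$t$,
\begin{equation}\label{sob}
  \|u(t)-b(t)\|_1\le C\|v(t)-\pw b(t)\|_\gamma\le C\,\mathrm D(t).
\end{equation}
Using \eqref{slice} with $\psi=\eta e$ for unit vectors $e\in\R^k$, we also find
\begin{equation}\label{glue}
\begin{aligned}
  |b(t)-a|&\le\bigg|\int_{K_2}\big(b(t)-u(t)\big)\eta\dx\bigg|
  +\bigg|\int_{K_2}\big(u(t)-u(-1)\big)\eta\dx\bigg|\\
  &\le C\,\mathrm D(t)+C\iint_{2P}|G|\dz\le C\,\mathrm D(t).
\end{aligned}
\end{equation}
Together, \eqref{sob} and \eqref{glue} imply $[u-a]_{1,2P}\le CH$. Since
$[u-a]_{r_*,2P}\le C$ by Lemma~\ref{lem:gain} and $1<r<r_*$, interpolation
proves \eqref{sp1}.

Next, Lemma~\ref{lem:alg} gives $|a|^{1-m}|\pw b(t)-\pw a|\le C|b(t)-a|$. Hence
\eqref{sob} and \eqref{glue} also imply
$|a|^{1-m}\|v(t)-\pw a\|_\gamma\le C\,\mathrm D(t)$. We combine this with
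\eqref{hoelder} for $b=a$ and integrate in $t$ to obtain \eqref{sp2}.
\end{proof}

\section{Reverse H\"older inequality}\label{S:rh}

The following estimate will be applied when $a$ stays away from zero.

\begin{proposition}\label{prop:rh}
If \eqref{norm} holds and $a$ is as in Lemma~{\upshape\ref{lem:sp}}, then
\[
  |a|^{2(1-m)}[Dv]_{2,P}\le CH .
\]
\end{proposition}

\begin{proof}
We may assume $a\ne0$. Let $\zeta$ be the square of a fixed cut-off function on
$2P$ that equals $1$ on $P$. Then
$|\partial_t\zeta^2|+|\nabla\zeta|^2\le C\zeta$. By Lemma~\ref{lem:alg} and
$|a|\le C$, we have $\Psi_a(u)+|v-\pw a|^2\le C|a|^{m-1}\Psi_a(u)$. The quantity
$\mathbf S:=\sup_{-2<t<0}\int_{K_2\times\{t\}}\zeta^2\Psi_a(u)\dx$ is finite.
Lemma~\ref{lem:energy}\,(i), the Cauchy-Schwarz inequality on each slice, and
\eqref{sp2} give
\begin{align*}
  \mathbf S+\iint_P|Dv|^2\dz
  &\le C|a|^{m-1}\iint_{2P}\zeta\,\Psi_a(u)\dz+CH^2\\
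  &\le C|a|^{2(m-1)}\mathbf S^{\frac12}H+CH^2
  \le\mathbf S+C|a|^{4(m-1)}H^2 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the higher integrability}\label{S:hi}

\subsection{Construction of a non-uniform system of boxes}
Fix an integer $n\ge2$ so large that
\[
  \theta_-:=\Big(\frac4n\Big)^{\frac1{1-m}}\le2^{-\frac1m}
  \qquad\text{and}\qquad
  \theta_+:=\Big(\frac{n^2}2\Big)^{\frac1{1-m}}\ge(2n^N)^{\frac1r}.
\]
The second requirement can be met because $\lr>0$ means
$\frac2{1-m}>\frac Nr$. We divide a box $P$ with parameters $(\rho,\tau)$, up to
a null set, into congruent boxes $P'$ in one of two ways.

The \emph{time cut} has $2^Nn$ pieces with parameters $(\rho/2,\tau/n)$. They
satisfy
\begin{equation}\label{tcut}
  \theta(P')=\theta_-\theta(P),\qquad
  \kappa(P')=2\theta_-^m\kappa(P)\le\kappa(P).
\end{equation}
The \emph{space cut} has $2n^N$ pieces with parameters $(\rho/n,\tau/2)$. They
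satisfy
\begin{equation}\label{scut}
  \theta(P')=\theta_+\theta(P),\qquad \kappa(P')=n\theta_+^m\kappa(P),\qquad
  [u]_{r,3P'}\le\theta_+[u]_{r,3P},
\end{equation}
where the last inequality comes from $|3P|=2n^N|3P'|$. For both cuts,
$3P'\subseteq2P$ and $|P'|\ge(2n)^{-N}|P|$.

Let $c_o:=\theta_-/(2\theta_+)$, and note that $c_o\le\theta_-\le\frac12$. By
\eqref{sp1} there is $\delta_o\in(0,1]$, depending only on the data, such that
\eqref{norm} and $H\le\delta_o$ imply
\begin{equation}\label{const}
  \big|[u]_{r,E}-|a|\big|\le\tfrac14c_o
  \qquad\text{for all boxes $E\subseteq2P$ with $|E|\ge(2n)^{-N}|P|$.}
\end{equation}
Finally, let $\Gamma:=n\theta_+^m/\delta_o\ge1/\delta_o$. Given $\lambda>0$, we
call a box $P$ \emph{$\lambda$-admissible} if it satisfies both
\begin{equation}\label{A1}
  [u]_{r,3P}\le\theta(P)
\end{equation}
and the alternative
\begin{equation}\label{A2}
  \kappa(P)\le\Gamma\lambda\qquad\text{or}\qquad[u]_{r,P}\ge c_o\theta(P).
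\end{equation}

\begin{proposition}\label{prop:cut}
Let $P$ be $\lambda$-admissible and $H(P)\le\lambda$. Then
$[Dv]_{2,P}\le C\lambda$, and for one of the two cuts of $P$ all pieces are
$\lambda$-admissible.
\end{proposition}

\begin{proof}
We rescale as in \S\,\ref{S:scal} and replace $\lambda$ by $\lambda/\kappa(P)$.
Thus $P$ is the unit box and $\theta(P)=\kappa(P)=1$. If $\lambda\le\delta_o$,
then \eqref{norm} and \eqref{const} hold. In particular, \eqref{A2} and
\eqref{const} with $E=P$ show that
\begin{equation}\label{alt}
  \text{either}\quad\Gamma\lambda\ge1,\qquad\text{or}\quad
  \lambda\le\delta_o\ \text{ and }\ |a|\ge\tfrac34c_o .
\end{equation}
The bound $[Dv]_{2,P}\le C\lambda$ follows from \eqref{cacc} in the first case,
and from Proposition~\ref{prop:rh} in the second.

It remains to choose the cut. By \eqref{scut}, the pieces of the space cut
always satisfy \eqref{A1}, so for them only \eqref{A2} has to be checked.

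\emph{Case 1: $\lambda>\delta_o$.} We take the space cut. Its pieces have
$\kappa(P')=\Gamma\delta_o\le\Gamma\lambda$.

\emph{Case 2: $\lambda\le\delta_o$ and $|a|\ge\frac34\theta_-$.} We take the
space cut again. By \eqref{const},
\[
  [u]_{r,P'}\ge\tfrac34\theta_--\tfrac14c_o\ge\tfrac12\theta_-=c_o\theta(P').
\]

\emph{Case 3: $\lambda\le\delta_o$ and $|a|<\frac34\theta_-$.} We take the time
cut. By \eqref{const},
\[
  [u]_{r,3P'}\le\tfrac34\theta_-+\tfrac14c_o\le\theta_-=\theta(P'),
\]
which is \eqref{A1}. If $\Gamma\lambda\ge1$, then $\kappa(P')\le\Gamma\lambda$
by \eqref{tcut}. Otherwise, \eqref{alt} and \eqref{const} give
$[u]_{r,P'}\ge\frac12c_o\ge c_o\theta(P')$. So \eqref{A2} holds as well.
\end{proof}

\subsection{Stopping time argument}
Let $Q_1=B_1(0)\times(-1,1)$ and
\[
  U_\delta:=\big\{z=(x,t)\colon t<1,\ \dist(z,Q_1)<\delta\big\},
\]
with the Euclidean distance of $\R^{N+1}$. We first treat the situation where
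$u$ is a solution on a domain containing $U_1$, and
\[
  \mathcal V:=1+\|u\|_{L^r(U_1)}^{1+m}+\|F\|_{L^{2p}(U_1)}^2<\infty .
\]
The general case will follow by scaling. Put
\[
  \beta:=1+\frac{(N+2)(1+m)}{\lr},\qquad
  \lambda_o:=(4N)^\beta\,\mathcal V^{\frac d2},\qquad
  \lambda_1:=2^\beta\lambda_o .
\]
We fix a level $\lambda\ge\lambda_1$ and let
$\delta:=(\lambda_o/\lambda)^{1/\beta}\le\frac12$ and $\delta_1:=\delta/(4N)$.
Then $\lambda\delta_1\ge\lambda\delta_1^\beta=\mathcal V^{r/\lr}\ge1$.

Tile the half-space $\{t<1\}$ by a grid of boxes with
\[
  \tau=\delta_1^2,\qquad\rho=\delta_1\theta^{\frac{m-1}2},\qquad
  \text{where }\ \theta:=(\lambda\delta_1)^{\frac2{1+m}}\ge1 .
\]
The tiles that meet $U_\delta$ are called \emph{initial boxes}. Each initial box
$P$ has $\theta(P)=\theta$ and $\kappa(P)=\lambda$. Since
$\rho,\tau\le\delta_1$ and $4\delta_1\sqrt{N+1}\le\delta$, it also satisfies
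$3P\subseteq U_{2\delta}\subseteq U_1$. Moreover,
\[
  \theta^r|3P|\ge\theta^r\rho^N\tau=\delta_1^{N+2}\theta^{\frac{\lr}2}
  =(\lambda\delta_1^\beta)^{\frac{\lr}{1+m}}=\mathcal V^{\frac r{1+m}}
  \ge\iint_{3P}|u|^r\dz .
\]
Hence the initial boxes are $\lambda$-admissible.

Starting from them, we proceed as follows. A box with $H(P)>\lambda$ is
\emph{selected} and is not divided further. A box with $H(P)\le\lambda$ is cut
into $\lambda$-admissible pieces by Proposition~\ref{prop:cut}, and the same
rule is applied to each piece. The selected boxes form a countable disjoint
family $\mathcal S$, and $3P\subseteq U_{2\delta}$ for all $P\in\mathcal S$.

Each cut at least halves all side lengths. So almost every point of
$U_\delta\setminus\bigcup\mathcal S$ lies in boxes of arbitrarily small diameter
with $[Dv]_{\sigma,3P}\le\lambda$. Lemma~\ref{lem:JMZ}, applied to
$|Dv|^\sigma\mathbf 1_{U_1}\in L^{2/\sigma}$, yields
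\begin{equation}\label{good}
  |Dv|\le\lambda\qquad\text{a.e.~in }\ U_\delta\setminus\textstyle\bigcup\mathcal S .
\end{equation}

If $P\in\mathcal S$ is not initial, it is a piece of a box $\widehat P$ to which
Proposition~\ref{prop:cut} applies. Then
$\iint_P|Dv|^2\dz\le C\lambda^2|\widehat P|\le C\lambda^2|P|$. If
$P\in\mathcal S$ is initial, we use \eqref{cacc} and
$|F|^2\le\lambda^2+\lambda^{2-2p}|F|^{2p}$ to get
\[
  \iint_P|Dv|^2\dz\le C\lambda^2|P|+C\lambda^{2-2p}\iint_{3P}|F|^{2p}\dz .
\]
The enlargements $3P$ of the initial boxes overlap at most $3^{N+1}$ times.
Summing over $\mathcal S$ and recalling \eqref{good}, we conclude that
\begin{equation}\label{bad}
  \iint_{U_\delta\cap\{|Dv|>\lambda\}}|Dv|^2\dz
  \le C\lambda^2\big|\textstyle\bigcup\mathcal S\big|
  +C\lambda^{2-2p}\|F\|_{L^{2p}(U_1)}^{2p}.
\end{equation}

\subsection{Estimate on super-level sets}
On $U_1$ we define
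\[
  g:=\min\big\{|Dv|,\ \lambda_o\dist(\cdot,Q_1)^{-\beta}\big\},\qquad
  \E(\mu):=\{z\in U_1\colon g(z)>\mu\}.
\]
Then $g=|Dv|$ on $Q_1$, and by the choice of $\delta$,
\[
  \E(\lambda)=U_\delta\cap\{|Dv|>\lambda\},\qquad
  \E(2^{-\beta}\lambda)=U_{2\delta}\cap\{|Dv|>2^{-\beta}\lambda\}.
\]
Let $f:=|Dv|\mathbf 1_{\E(2^{-\beta}\lambda)}$, so that
$|Dv|\le f+\frac12\lambda$ on $U_{2\delta}$. Every selected box thus has
$[f]_{\sigma,3P}>\frac12\lambda$ or $[F]_{2p_o,3P}>\lambda$. Consequently,
\[
  \textstyle\bigcup\mathcal S\subseteq
  \big\{\mathcal M(f^\sigma)>(\tfrac12\lambda)^\sigma\big\}
  \cup\big\{\mathcal M(|F|^{2p_o}\mathbf 1_{U_1})>\lambda^{2p_o}\big\}.
\]
Let $s:=1+\frac\sigma2\in(\sigma,2)$. We estimate the measures of these two sets
by Chebyshev's inequality and Lemma~\ref{lem:JMZ}, with the exponents
$s/\sigma>1$ and $p/p_o>1$. Then \eqref{bad} becomes
\begin{equation}\label{level}
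  \iint_{\E(\lambda)}|Dv|^2\dz
  \le C\lambda^{2-s}\iint_{\E(2^{-\beta}\lambda)}|Dv|^s\dz
  +C\lambda^{2-2p}\|F\|_{L^{2p}(U_1)}^{2p}.
\end{equation}
This holds for every $\lambda\ge\lambda_1$, and $g$ does not depend on
$\lambda$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
Let $0<\eps\le\min\{1,\frac{p-1}2\}$, $\ell>\lambda_1$, and
$g_\ell:=\min\{g,\ell\}$. We multiply \eqref{level} by
$2\eps\lambda^{2\eps-1}$ and integrate over $\lambda\in(\lambda_1,\ell)$.
Fubini's theorem gives
\begin{align*}
  \iint_{U_1}|Dv|^2\big(g_\ell^{2\eps}-\lambda_1^{2\eps}\big)_+\dz
  &\le\frac{C\eps}{2-s}\iint_{U_1}|Dv|^s(2^\beta g_\ell)^{2-s+2\eps}\dz\\
  &\quad+\frac{C\eps}{p-1-\eps}\,\lambda_1^{2+2\eps-2p}
  \|F\|_{L^{2p}(U_1)}^{2p}.
\end{align*}
We have $g_\ell\le|Dv|$ and, because $d\ge1$, also
$\lambda_1\ge\mathcal V^{1/2}\ge\|F\|_{L^{2p}(U_1)}$. Therefore
\begin{align*}
  \iint_{U_1}|Dv|^2g_\ell^{2\eps}\dz
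  &\le C_*\eps\iint_{U_1}|Dv|^2g_\ell^{2\eps}\dz\\
  &\quad+\lambda_1^{2\eps}\iint_{U_1}|Dv|^2\dz+C\|F\|_{L^{2p}(U_1)}^{2+2\eps},
\end{align*}
where $C_*$ depends only on the data. Set
$\eps_o:=\min\{1,\frac{p-1}2,\frac1{2C_*}\}$. For $\eps\le\eps_o$ the first
integral on the right, which is finite, can be absorbed. Letting $\ell\to\infty$
and recalling that $g=|Dv|$ on $Q_1$, we arrive at
\begin{equation}\label{final}
  \iint_{Q_1}|Dv|^{2+2\eps}\dz
  \le C\,\mathcal V^{\eps d}\iint_{U_1}|Dv|^2\dz
  +C\|F\|_{L^{2p}(U_1)}^{2+2\eps}.
\end{equation}

To prove \eqref{main} we may assume $\mathcal U<\infty$. We apply the scaling of
\S\,\ref{S:scal} at $(x_o,t_o)$ with $\rho=R$ and $\tau=R^{\frac{1+m}m}$, for
which $\theta=R^{1/m}$ and $\kappa=1$. It takes $Q_R$ to $Q_1$ and $Q_{2R}$ to
$Q_2\supseteq U_1$, and the rescaled solution has $\mathcal V\le C\,\mathcal U$.
Thus \eqref{final} implies \eqref{main}.

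Every compact subset of $\Omega_T$ is covered, up to a null set, by finitely
many cylinders $Q_R$ for which the corresponding copy of $U_1$ is relatively
compact in $\Omega_T$. Hence \eqref{final} also gives
$Dv\in L^{2+2\eps_o}_\loc(\Omega_T,\R^{kN})$, and Theorem~\ref{thm:main} is
proved.

For Corollary~\ref{cor} we scale with $\rho=R$ and $\tau=R^2$ instead. Then
$\theta=1$ and $\kappa=1/R$, while $C_R$ becomes $Q_1$ and $C_{2R}$ becomes
$B_2\times(-4,4)\supseteq U_1$. The claim follows again from \eqref{final}.\qed

\end{document}
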